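\documentclass[letterpaper,11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{theorem*}{Theorem}
\newcommand{\bilin}[2]{\left\langle #1 , #2 \right\rangle}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\title{Semicoarse Correlated Equilibria via Projections:\\ A Short Proof of the Guarantees of Gradient Ascent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahunbay and Bichler proved that projected gradient ascent in a normal-form game has vanishing regret against affine-symmetric strategy modifications, and that these modifications are generated by subsets and cycles of actions. We obtain both assertions from one identity. It writes the displacement of any such modification as a non-negative combination of displacements of two kinds of Euclidean projection: restricting the support, and averaging two coordinates. The classification can be read off the identity, which also shows that cycles of length above two are redundant. The regret bound reduces to the textbook argument for external regret. We also shorten the proof of the application to Bertrand competition, by inspecting the highest winning price.
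\end{abstract}

\section{Introduction}

The subject of this paper is the set of linear deviations against which projected gradient ascent has no regret. It has long been known to contain the constant deviations \cite{Zin03}. Ahunbay and Bichler \cite{AB25} showed that it contains every affine self-map of the simplex with a symmetric linear part, and called the resulting solution concept \emph{semicoarse correlated equilibrium}. Their main theorem combines this guarantee with an explicit list of generating deviations.

The guarantee has since been derived from several general theories of gradient dynamics \cite{Ahu24,CDLWZ25,SFJ26}. The list rests on a separate induction, followed by a structure theorem for symmetric doubly stochastic matrices. Since the deviations on the list are elementary, we ask:

\emph{``Is there one elementary fact about these deviations which explains both the list and the regret guarantee?''}

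There is. An affine-symmetric modification is a flow of probability between actions, in which the \emph{net} rate between any two actions is a difference of heights. After opposite flows are cancelled, what remains runs uphill and can be sliced by level sets. Both the cancelled parts and the slices turn out to be projections onto convex sets.

\subsection{Contributions}

Our first contribution is a self-contained proof of the main theorem of \cite{AB25}, with a shorter list of generators.

\begin{theorem*}[Informal, Theorem \ref{thm:main}]
A player who runs projected gradient ascent with suitable step sizes has vanishing regret against every self-map $x \mapsto (I+Q)x+q$ of their simplex with $Q$ symmetric. Having no regret against all these maps is equivalent to having none against the following:
\begin{enumerate}
\item keep the actions in a non-empty set $B$, and replace all others by a uniform draw from $B$;
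\item replace each action on a cycle by a uniform draw from its two neighbours.
\end{enumerate}
Cycles of length two suffice.
\end{theorem*}

The proof consists of the identity (\ref{eq:identity}), which is checked entry by entry, and the one-line estimate (\ref{eq:step}). The only outside fact it uses is that projection onto a closed convex set is non-expansive. The identity also determines the extreme rays of the cone of deviations (Proposition \ref{prop:rays}).

We then turn to the other headline theorem of \cite{AB25}, which we prove without constructing a dual solution.

\begin{theorem*}[Informal, Theorem \ref{thm:bertrand}]
In discretised Bertrand competition, semicoarse equilibria are supported on pure Nash equilibria if at least two firms share the lowest cost and their profit is strictly concave, or if at least three do and it is concave.
\end{theorem*}

\subsection{Related Work}

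The theorem we reprove belongs to the study of $\Phi$-regret \cite{GJ03}. Its two halves have different histories.

For the regret guarantee, \cite{AB25} rely on the first-order equilibrium theory of Ahunbay \cite{Ahu24}, which builds on \cite{CDLWZ24}. Two shorter routes are now known. Cai et al.\ \cite{CDLWZ25} bound the regret against proximal maps using the Moreau envelope, and reduce symmetric affine maps to proximal ones by interpolating with the identity. Soleymani, Farina and Jaillet \cite{SFJ26} treat any deviation whose displacement is a smooth gradient field, controlling the projection residual through the normal cone. Both results reach far beyond the simplex, and both list projections onto convex subsets as a special case. Our Lemma \ref{lem:regret} is an instance of that special case, and its proof is that of Zinkevich \cite{Zin03} with the moving comparator of \cite{CDLWZ25}. What we add is that, on the simplex, this easiest case already implies the general symmetric one.

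For the classification, the only proof we know is that of \cite[Theorem 3.3]{AB25}; the result is restated in \cite{AZL26}. That proof sorts and normalises $q$, then removes one subset deviation at a time, checking after each removal that the remainder is admissible. It decomposes the final remainder into symmetrised permutation matrices by a theorem of Cruse \cite{Cru75}, and splits these into cycles. The idea of using the level sets of $q$ is thus due to \cite{AB25}. We apply the standard layer cake formula \cite{LL01} to the net rates instead. This gives all coefficients in closed form, and removes the normalisation, the induction and the appeal to Cruse's theorem. We have not found the reduction to projections, or the redundancy of long cycles, in earlier work.

For Bertrand competition, the deviations and the concavity inequality we use are those of \cite{AB25}, who combine all the deviations with recursively chosen multipliers. Arguing at an extreme point of the price distribution is a customary device for Nash and correlated equilibria of auctions; see e.g.\ \cite{FLN16}. An iterative elimination method for gradient ascent, based on potential functions, is developed in \cite{AZL26}.

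\section{Preliminaries}

We write $I$ for the identity matrix, $\ones$ for the all-ones vector, $\|\cdot\|$ for the Euclidean norm and $z_+ = \max\{z,0\}$. The simplex of distributions on a finite set $S$ is $\Delta(S)$; its diameter is at most $\sqrt2$. A matrix is \emph{stochastic} if its columns are distributions.

\subsection{Normal-Form Games \& Projected Gradient Ascent}

A normal-form game has finitely many players $i$, with finite action sets $A_i$ and utilities $u_i$ on $A = \times_j A_j$, extended multilinearly to mixed strategies. Fix a player $i$, and let $d = |A_i|$ and $\Delta = \Delta(A_i)$. For a $d\times d$ matrix $M$ and $\sigma \in \Delta(A)$, put
\[
R_\sigma(M) = \sum_{a \in A} \sigma(a) \sum_{b \in A_i} M(b,a_i)\, u_i(b,a_{-i}).
\]
This is linear in $M$. For stochastic $P$, the \textbf{regret} against the modification $x \mapsto Px$ is $R_\sigma(P-I)$.

Given mixed strategy profiles $x^1,x^2,\ldots$, let $g^t = (u_i(b,x^t_{-i}))_{b \in A_i}$ be the utility gradient of player $i$, and let $G$ bound $\|g^t\|$. The player runs \textbf{projected gradient ascent} if
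\[
x_i^{t+1} = \Pi_\Delta[x_i^t + \eta_t g^t],
\]
where $\Pi_\Delta$ is the Euclidean projection and the step sizes $\eta_t > 0$ are non-increasing. We call the step sizes \textbf{suitable} if $\eta_t = \omega(1/t)$ and $\sum_{t \le T} \eta_t = o(T)$, as in \cite{AB25}. Nothing is assumed about the other players. The time-average play $\sigma^T(a) = \frac1T \sum_{t \le T} \prod_j x_j^t(a_j)$ satisfies
\begin{equation}\label{eq:average}
R_{\sigma^T}(M) = \frac1T \sum_{t=1}^T \bilin{g^t}{Mx_i^t}.
\end{equation}

\subsection{Affine-Symmetric Modifications \& Semicoarse Equilibria}

\begin{definition}[\cite{AB25}]
A matrix $M = Q + q\ones^T$, with $Q$ symmetric and $q \in \mathbb{R}^{A_i}$, is \textbf{admissible} if its off-diagonal entries are non-negative and its columns sum to zero. A distribution $\sigma \in \Delta(A)$ is a \textbf{semicoarse (correlated) equilibrium} if $R_\sigma(M) \le 0$ for every player and every admissible $M$.
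\end{definition}

On $\Delta$ we have $(I+Q)x + q = (I+M)x$. This map sends $\Delta$ to itself exactly when $I+M$ is stochastic, and is then called an \textbf{affine-symmetric modification}. In that case $M$ is admissible and $|\tr M| \le d$. Conversely, every admissible matrix has a positive multiple which arises in this way.

We think of $M(b,a)$ as the rate at which probability moves from $a$ to $b$. The symmetry of $Q = M - q\ones^T$ says precisely that
\begin{equation}\label{eq:net}
M(b,a) - M(a,b) = q(b) - q(a) \qquad \text{for all } a,b \in A_i.
\end{equation}
The two families of modifications in \cite{AB25} are the following.
\begin{enumerate}
\item For non-empty $B \subseteq A_i$, the \textbf{subset modification} $P_B$ fixes the actions in $B$ and sends every other action to the uniform distribution on $B$.
\item For a cycle of $k \ge 2$ distinct actions, let $C$ be the permutation matrix which rotates the cycle and fixes all other actions. The \textbf{cycle modification} is $(C+C^T)/2$. For $k=2$ it is a swap.
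\end{enumerate}
Both are affine-symmetric. Indeed, $P_B - I$ satisfies (\ref{eq:net}) with $q$ the uniform distribution on $B$, and $(C+C^T)/2 - I$ satisfies it with $q=0$.

\section{Semicoarse Equilibria \& Projections}

Our goal in this section is the following theorem. Part (b) contains \cite[Theorem 3.3]{AB25}, and the two parts together give the main theorem stated in the introduction of that paper.

\begin{theorem}\label{thm:main}
Fix a player $i$ in a normal-form game.
\begin{enumerate}
\item[(a)] If $i$ runs projected gradient ascent, then for every admissible $M$ and every $T \ge 1$,
\[
R_{\sigma^T}(M) \le |\tr M| \cdot \varepsilon_T, \qquad \text{where } \varepsilon_T = \frac{1}{T\eta_T} + \frac{G^2}{2T}\sum_{t=1}^T \eta_t.
\]
So the regret against every affine-symmetric modification is at most $d\varepsilon_T$, which tends to zero for suitable step sizes.
\item[(b)] For any $\sigma \in \Delta(A)$, the following are equivalent:
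\begin{enumerate}
\item[(i)] $R_\sigma(M) \le 0$ for all admissible $M$;
\item[(ii)] $R_\sigma(P-I) \le 0$ for all subset and cycle modifications $P$;
\item[(iii)] $R_\sigma(P-I) \le 0$ for all subset modifications and swaps $P$.
\end{enumerate}
The same holds for sequences of distributions, with $\limsup R \le 0$ in place of $R \le 0$.
\end{enumerate}
\end{theorem}

For distinct $a,b \in A_i$, let $P_{ab}$ replace the coordinates $x(a)$ and $x(b)$ by their mean. It is the average of the identity and the swap of $a$ and $b$. Let $\mathcal{P}$ be the finite family consisting of the $P_{ab}$ and of the $P_B$ with $\emptyset \ne B \subsetneq A_i$.

\subsection{Decomposition of Admissible Matrices}

\begin{lemma}\label{lem:decomposition}
Every admissible $M$ can be written as $\sum_{P \in \mathcal{P}} \lambda_P (P-I)$, with all $\lambda_P \ge 0$ and $\sum_P \lambda_P \le |\tr M|$.
\end{lemma}

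\begin{proof}
Let $w_{ab} = \min\{M(a,b),M(b,a)\} \ge 0$ for $a \ne b$, and let $B_s = \{b : q(b) > s\}$. We claim that
\begin{equation}\label{eq:identity}
M = \sum_{\{a,b\}} 2w_{ab}\,(P_{ab} - I) + \int_{\min q}^{\max q} |B_s|\,(P_{B_s} - I)\, ds.
\end{equation}
For $a \ne b$, the $(b,a)$ entry of the integrand is $1$ if $q(a) \le s < q(b)$, and $0$ otherwise. So the $(b,a)$ entry of the right-hand side is $w_{ab} + (q(b)-q(a))_+$, which equals $M(b,a)$ by (\ref{eq:net}). The diagonals then agree too, since all columns on both sides sum to zero.

The integral is a finite sum, because for $\min q \le s < \max q$ the set $B_s$ ranges over finitely many non-empty proper subsets. Finally, $\tr(P-I) \le -1$ for each $P \in \mathcal{P}$, so taking traces bounds $\sum_P \lambda_P$.
\end{proof}

\subsection{Regret Against Projections}

Each $P \in \mathcal{P}$ sends $x \in \Delta$ to its nearest point in a convex set $K \subseteq \Delta$. To see this, it suffices to check that $Px \in K$ and that $x-Px$ is orthogonal to differences of points of $K$.
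\begin{itemize}
\item For $P_{ab}$, take $K = \{y \in \Delta : y(a) = y(b)\}$. The vector $x - Px$ is a multiple of $e_a - e_b$.
\item For $P_B$, take the face $K = \Delta(B)$. The vector $x - Px$ is constant on $B$, while differences of points of $K$ are supported on $B$ and sum to zero.
\end{itemize}
The usual external regret argument therefore applies, with the distance to $K$ in place of the distance to a fixed comparator.

\begin{lemma}\label{lem:regret}
If player $i$ runs projected gradient ascent, then $R_{\sigma^T}(P-I) \le \varepsilon_T$ for every $P \in \mathcal{P}$.
\end{lemma}

\begin{proof}
Drop the index $i$, and let $V_t = \|x^t - Px^t\|^2 \in [0,2]$ be the squared distance from $x^t$ to $K$. Since $Px^t \in K \subseteq \Delta$ and $\Pi_\Delta$ is non-expansive,
\begin{equation}\label{eq:step}
V_{t+1} \le \|x^{t+1} - Px^t\|^2 \le \|x^t + \eta_t g^t - Px^t\|^2 \le V_t - 2\eta_t \bilin{g^t}{(P-I)x^t} + \eta_t^2 G^2.
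\end{equation}
Divide by $2T\eta_t$, sum over $t$, and use (\ref{eq:average}) together with
\begin{equation}\label{eq:telescope}
\sum_{t=1}^T \frac{V_t - V_{t+1}}{\eta_t} \le \frac{V_1}{\eta_1} + \sum_{t=2}^T V_t \left(\frac{1}{\eta_t} - \frac{1}{\eta_{t-1}}\right) \le \frac{2}{\eta_T}. \qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:decomposition}, $R_\sigma(M) = \sum_P \lambda_P R_\sigma(P-I)$, with finitely many weights $\lambda_P \ge 0$ which do not depend on $\sigma$. With Lemma \ref{lem:regret}, this gives (a). It also gives (iii)$\Rightarrow$(i), as the regret against $P_{ab}$ is half the regret against the swap. Subset and cycle modifications are affine-symmetric, so (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. The same three implications hold with $\limsup$.
\end{proof}

This completes the proof of the main theorem. We record two complements, whose proofs are in Appendix \ref{app:complements}. The first says that the list of generators cannot be shortened further.

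\begin{proposition}\label{prop:rays}
For $d \ge 3$, the cone of admissible matrices has exactly $2^d - 2 + \binom d2$ extreme rays, spanned by the matrices $P-I$ with $P \in \mathcal{P}$.
\end{proposition}

The second concerns the factor $d$ in Theorem \ref{thm:main}(a). It plays no role in the vanishing of regret, and it can be removed by the known potential argument \cite{Ahu24,CDLWZ25,SFJ26}. We include this for completeness.

\begin{proposition}\label{prop:dimension}
Under projected gradient ascent, the regret against any affine-symmetric modification is at most $2\varepsilon_T$.
\end{proposition}

\section{Semicoarse Equilibria of Bertrand Competition}

We use the model of \cite{AB25}, measuring prices and costs in units of $1/n$. Firm $i$ has cost $c_i \in \{0,\ldots,n\}$ and posts a price $p_i \in \{0,\ldots,n\}$. The \emph{winners} are the firms which post $\min p = \min_j p_j$. A winner $i$ earns $\frac{p_i-c_i}{n} D(\frac{p_i}{n})$ divided by the number of winners, where the demand $D$ is positive. All other firms earn zero. Let $c = \min_i c_i$, let $L$ be the set of firms with cost $c$, and let $\pi(k) = \frac kn D(\frac{c+k}{n})$ be the profit of such a firm when it wins alone at price $c+k$.

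\begin{theorem}[{\cite[Theorems 4.1 and 4.2]{AB25}}]\label{thm:bertrand}
Let $c < n$. Suppose that $|L| \ge 2$ and $\pi$ is strictly concave on $\{0,\ldots,n-c\}$, or that $|L| \ge 3$ and $\pi$ is concave there. Then every outcome $p$ in the support of a semicoarse equilibrium is a pure Nash equilibrium. Moreover, either $\min p = c$ and at least two firms of $L$ post $c$, or $\min p = c+1$ and all firms of $L$ post $c+1$.
\end{theorem}

The idea is to look at the highest winning price in the support. If it exceeded $c+1$, each firm of $L$ could move to a uniform price strictly between $c$ and that price, whenever it is not already in this range. This does no harm when the winning price is lower, and by concavity it raises the sum of their deviation payoffs above their joint profit when the winning price is highest. The details are in Appendix \ref{app:bertrand}.

If all firms run projected gradient ascent with suitable step sizes, every limit point of $\sigma^T$ is a semicoarse equilibrium by Theorem \ref{thm:main}(a). By compactness, the time-average probability of non-equilibrium outcomes then tends to zero. The first-price auction with at least three buyers of highest value is the case of constant $D$.

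\section{Concluding Remarks \& Insights}

Semicoarse equilibrium has a simple geometric meaning: no player gains by projecting their strategy onto a face of the simplex, or onto the set where two given actions are equally likely. Coarse correlated equilibrium asks this only for the vertices. From this viewpoint, gradient ascent satisfies the stronger condition for the same reason that it satisfies the weaker one.

The other results of \cite{AB25}, on maximality, extended formulations, rescaled dynamics and explicit convergence rates in Bertrand competition, are not treated here. It would be interesting to know whether the quadratic modifications of \cite{AZL26} admit a comparable reduction to projections.

\appendix

\section{Omitted Proofs}

\subsection{Semicoarse Equilibria \& Projections}\label{app:complements}

\begin{proof}[Proof of Proposition \ref{prop:rays}]
The matrices $P-I$ generate the cone by Lemma \ref{lem:decomposition}. Their off-diagonal supports are the pairs $\{(a,b),(b,a)\}$ and the cuts $B \times (A_i \setminus B)$. None of these sets contains another. Distinct pairs are incomparable, and so are distinct cuts. A cut never contains both $(a,b)$ and $(b,a)$. It also involves all $d \ge 3$ actions, so it does not lie in a pair.

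Off-diagonal entries are non-negative and cannot cancel. Hence a non-negative combination of generators which equals $P-I$ can use no generator other than $P-I$. Each generator thus spans its own extreme ray.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dimension}]
Let $P = I+Q+q\ones^T$ be stochastic, and let $h(x) = \frac12 x^TQx + q^Tx$. On $\Delta$ we have $\nabla h(x) = Px - x$, which has norm at most $\sqrt2$. So $V_t = \max_\Delta h - h(x^t)$ lies in $[0,2]$, where we again drop the index $i$.

Put $v = Px^t - x^t$ and $\delta = x^{t+1}-x^t$. Non-expansiveness gives $\|\delta - v\| \le \|\eta_t g^t - v\|$ and $\|\delta\| \le \eta_t G$. Also $V_t - V_{t+1} = \bilin{\delta}{v} + \frac12\delta^TQ\delta$. Squaring the first inequality, we get
\[
\eta_t \bilin{g^t}{v} \le \bilin{\delta}{v} - \tfrac12\|\delta\|^2 + \tfrac12\eta_t^2G^2 = V_t - V_{t+1} - \tfrac12\delta^T(I+Q)\delta + \tfrac12\eta_t^2G^2.
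\]
The matrix $P$ preserves the subspace $\ones^\perp$, which contains $\delta$, and agrees there with the symmetric matrix $I+Q$. As $P$ is stochastic, its eigenvalues have modulus at most $1$. Hence $-\delta^T(I+Q)\delta \le \|\delta\|^2 \le \eta_t^2G^2$. Now divide by $T\eta_t$, sum over $t$, and apply (\ref{eq:average}) and (\ref{eq:telescope}).
\end{proof}

\subsection{Semicoarse Equilibria of Bertrand Competition}\label{app:bertrand}

\begin{proof}[Proof of Theorem \ref{thm:bertrand}]
Let $\sigma$ be a semicoarse equilibrium. The gain of firm $i$ from $P_B$ at the outcome $p$ is
\[
\gamma_i^B(p) = \frac{1}{|B|}\sum_{b \in B} u_i(b,p_{-i}) - u_i(p) \quad \text{if } p_i \notin B, \qquad \gamma_i^B(p) = 0 \quad \text{if } p_i \in B.
\]
We only use the constraints $\mathbb{E}_\sigma[\gamma_i^B] \le 0$.

\emph{No firm wins below its cost.} For $B = \{c_i,\ldots,n\}$, the gain $\gamma_i^B$ is non-negative everywhere, and positive wherever $i$ wins below its cost. Such outcomes therefore have probability zero. So on the support of $\sigma$, all utilities are non-negative, $\min p \ge c$, and only firms of $L$ post $c$.

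\emph{The winning price is at most $c+1$.} For $2 \le \ell \le n-c+1$, let $B(\ell) = \{c+1,\ldots,c+\ell-1\}$. Suppose that $i \in L$, $\min p < c+\ell$ and $p_i \notin B(\ell)$. Then $i$ either loses or posts at most $c$, so $u_i(p) \le 0$, while no price in $B(\ell)$ makes a loss. Therefore
\begin{equation}\label{eq:harmless}
\gamma_i^{B(\ell)}(p) \ge 0 \qquad \text{whenever } i \in L \text{ and } \min p < c+\ell.
\end{equation}
Let $c+\ell$ be the largest value of $\min p$ on the support, and suppose that $\ell \ge 2$. At an outcome with $\min p = c+\ell$, the firms of $L$ all post prices outside $B(\ell)$ and together earn at most $\pi(\ell)$. Each of them would win alone at any price in $B(\ell)$. Since $\pi(0)=0$, concavity gives $\pi(k) \ge \frac k\ell \pi(\ell)$ for $0<k<\ell$. Hence
\[
\sum_{i \in L} \gamma_i^{B(\ell)}(p) \ge \frac{|L|}{\ell-1}\sum_{k=1}^{\ell-1}\pi(k) - \pi(\ell) \ge \left(\frac{|L|}{2} - 1\right)\pi(\ell) \ge 0.
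\]
The second inequality is strict if $\pi$ is strictly concave, and the third is strict if $|L| \ge 3$. With (\ref{eq:harmless}), this gives $\sum_{i \in L}\mathbb{E}_\sigma[\gamma_i^{B(\ell)}] > 0$, a contradiction.

\emph{The remaining outcomes are equilibria.} Fix $p$ in the support, and put $w = \min p \in \{c,c+1\}$. By (\ref{eq:harmless}) with $\ell=2$, the gain $\gamma_i^{\{c+1\}}$ of each $i \in L$ is non-negative on the whole support, so it vanishes there. Thus if $i \in L$ and $p_i \ne c+1$, then $u_i(c+1,p_{-i}) = u_i(p) \le 0$, which means that some other firm posts $c$. If $w = c+1$, it follows that all firms of $L$ post $c+1$. If $w=c$, applying this to a winner shows that two firms post $c$, and both are in $L$.

In either case at least two firms post $w$, so any deviation above $w$ earns zero. A deviation below $w$ is to a price at most $c$, and earns at most zero. The price $w$ itself earns a positive amount only if $w = c+1$ and the firm is in $L$, in which case the firm already posts it. All utilities at $p$ are non-negative, so no deviation is profitable.
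\end{proof}

\end{document}
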